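\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{hugetheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}{Example}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Av}{\mathbf{Av}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
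\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\tails}{/\mathord{\sim}}

\title{On lifting projections of the tails of a power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{endomorphism, idempotence, reduced power, trivial automorphism, inaccessible cardinal}
\subjclass[2020]{03E35, 03G05, 08A35, 20K25}

\begin{abstract}
Corson and Shelah proved that if $\kappa$ is inaccessible, $2^{\kappa}=\kappa^+$ and $\U$ is an algebra with $2\le|\U|<\kappa$, then the quotient of $\U^{\kappa}$ by eventual equality has an idempotent endomorphism with no homomorphic lift of small strong supports. We strengthen the conclusion, and obtain it for every uncountable regular $\kappa$ in any extension by a Cohen subset of $\kappa$. We also prove that the hypothesis $2^{\kappa}=\kappa^+$ cannot be deleted from their theorem: consistently, at the least inaccessible $\kappa$, every endomorphism of the tails of the ring $\Z^{\kappa}$ is induced by a function on $\kappa$. In the same model all automorphisms of $\Po(\kappa)/[\kappa]^{<\kappa}$ are trivial.
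\end{abstract}

\maketitle

\section{Introduction}

An endomorphism of a quotient is easiest to understand when it can be computed from representatives. For reduced powers the possibility of doing so tends to depend on set theory. We examine this dependence for the quotient of a power by eventual equality.

Fix an uncountable regular cardinal $\kappa$ and a universal algebra $\U=(\chi,\mathcal{S})$. Two elements of $\U^{\kappa}$ are $\sim$-equivalent if they differ in fewer than $\kappa$ places, and $p_{\sim}$ is the quotient map. A \emph{lift} of $\E\in\End(\U^{\kappa}\tails)$ is a function $\Delta$ for which the square
$$\xymatrix{\U^{\kappa} \ar[r]^{\Delta} \ar[d]^{p_{\sim}}& \U^{\kappa} \ar[d]^{p_{\sim}} \\ \U^{\kappa}\tails \ar[r]^{\E} & \U^{\kappa}\tails}$$
commutes. We do not require a lift to be a homomorphism, so lifts always exist and the issue is how simple they can be. A set $Y\subseteq\kappa$ is a \emph{support} of a function $\Theta$ on $\U^{\kappa}$ if $\Theta\sigma$ depends only on $\sigma\res Y$. The support is \emph{strong} if, for all $\sigma$ and all $y\in Y$, one can change $\Theta\sigma$ by altering $\sigma$ at $y$ alone. An idempotent endomorphism is called a \emph{homomorphic projection}.

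Suppose that $\kappa$ is inaccessible, $2^{\kappa}=\kappa^+$ and $2\le|\chi|<\kappa$. Corson and Shelah \cite{CS} construct a homomorphic projection $\E$, with image isomorphic to $\U^{\kappa}\tails$, having the following property. For every homomorphic lift $\Delta$ and every $\lambda<\kappa$, there are $\kappa$ many coordinate maps $\pi_{\alpha}\circ\Delta$ with no strong support of cardinality $\le\lambda$. They deduce that when $\kappa$ is also below every measurable cardinal, the group $\Z^{\kappa}\tails$ has a projection with no homomorphic lift. The first example shows why the absence of strong supports is not enough above a measurable.

\begin{example}
Let $\kappa$ be an inaccessible limit of measurables. Partition $\kappa$ into sets $I_{\nu}$, $\nu\in\kappa$, each of measurable cardinality below $\kappa$ and equipped with a countably complete nonprincipal ultrafilter. For $\sigma\in\Z^{\kappa}$ let $\Delta\sigma$ be constant on $I_{\nu}$, with value the limit of $\sigma\res I_{\nu}$ along that ultrafilter. No coordinate of $\Delta$ has a strong support. Yet $\Delta$ is a homomorphic lift of a projection, and every coordinate has a support of cardinality $<\kappa$.
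\end{example}

The second example contains the idea which frees us from inaccessibility.

\begin{example}
Let $c\in\{1,-1\}^{\kappa}$ be $\kappa$-Cohen generic, and let $c_{\alpha}$ be $c$ with the sign at $\alpha$ reversed. Given a name $\dot\sigma$ for an element of $\Z^{\kappa}$, form the sequence whose $\alpha$th term is $\dot\sigma[c_{\alpha}](\alpha)$. Each initial segment of $c$ is shared by almost all $c_{\alpha}$, so up to $\sim$ this sequence depends only on $\dot\sigma[c]$. We obtain an automorphism of $\Z^{\kappa}\tails$ which fixes every ground model sequence and takes $c$ to $-c$.
\end{example}

Following \cite{CS}, an \emph{average} is a homomorphism $\Av:\U\times\U\to\U$ satisfying $\Av(x,y)=\Av(y,x)$ and $\Av(x,x)=x$. It is \emph{changing} if $\Av(x,y)\notin\{x,y\}$ for some $x,y$. An endomorphism of the Boolean algebra $\B_{\kappa}=\Po(\kappa)/[\kappa]^{<\kappa}$ is \emph{trivial} if it is $[A]\mapsto[f^{-1}(A)]$ for some $f:\kappa\to\kappa$. Our results are the following (see Theorems \ref{nowhere}, \ref{projections} and \ref{rigid}).

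\begin{hugetheorem}
Let $\kappa$ be an uncountable regular cardinal.

\smallskip
\noindent\textbf{(A)} Assume one of the following:
\begin{enumerate}[(a)]
\item the universe is obtained from an inner model by adding one or more Cohen subsets of $\kappa$;
\item the universe is obtained from an inner model by adding at least $\kappa$ Cohen reals;
\item $\kappa$ is inaccessible and $2^{\kappa}=\kappa^+$.
\end{enumerate}
Then for every $\U=(\chi,\mathcal{S})$ with $2\le|\chi|<\kappa$ there are a homomorphic projection $\E\in\End(\U^{\kappa}\tails)$ and a set $J\subseteq\kappa$ of cardinality $\kappa$ such that
\begin{enumerate}[(1)]
\item $\E$ has image isomorphic to $\U^{\kappa}\tails$; and
\item every lift $\Delta$ of $\E$, homomorphic or not, satisfies
$$|\{\alpha\in J:\pi_{\alpha}\circ\Delta\text{ has a support of cardinality}<\kappa\}|<\kappa.$$
\end{enumerate}
If $\U$ has an average then we may take $J=\kappa$. If the average is changing we may also require that
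\begin{enumerate}
\item[(3)] for some $\sigma$, each representative of $\E[\sigma]_{\sim}$ agrees with $\sigma$ in fewer than $\kappa$ places.
\end{enumerate}

\noindent\textbf{(B)} Assume that $\kappa$ is inaccessible and $2^{\kappa}=\kappa^+$. There is a cofinality preserving forcing extension, with no new bounded subsets of $\kappa$ and with $2^{\kappa}=\kappa^{++}$, in which every automorphism of $\B_{\kappa}$ is trivial. If $\kappa$ is the least inaccessible, then in this extension every endomorphism of the unital ring $\Z^{\kappa}\tails$ has the form $[\sigma]_{\sim}\mapsto[\sigma\circ f]_{\sim}$ for some $f:\kappa\to\kappa$.
\end{hugetheorem}

Case (c) of part (A) contains the main theorem of \cite{CS}. Conclusion (2) is stronger in that it covers all lifts and all supports of cardinality $<\kappa$, and the set $J$ is fixed in advance. Cases (a) and (b) reach every uncountable regular cardinal and impose no cardinal arithmetic. In part (B) the lift $\sigma\mapsto\sigma\circ f$ has strong supports of cardinality one. Thus, relative to an inaccessible, the statement obtained by deleting $2^{\kappa}=\kappa^+$ from the theorem of \cite{CS} is not provable in ZFC.

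For slender groups we no longer need any restriction concerning measurable cardinals.

\begin{corollary}\label{slender}
Assume (a), (b) or (c), and let $N$ be a nontrivial slender abelian group with $|N|<\kappa$. Then some homomorphic projection of $N^{\kappa}\tails$ has no lift in $\End(N^{\kappa})$. It is consistent with GCH that this conclusion, and that of part (A), hold at every uncountable regular $\kappa$.
\end{corollary}

In contrast, under Martin's axiom every endomorphism of the group $\Z^{\kappa}\tails$ has a homomorphic lift when $\aleph_0<\kappa<2^{\aleph_0}$ (Theorem \ref{MA}). So for $\kappa=\aleph_1$ the existence of a projection with no homomorphic lift is independent of ZFC. Two questions remain which we have not settled. We do not know whether $2^{\kappa}=\kappa^+$ gives the conclusion of (A) for successor $\kappa$. We also do not know whether (B) has an analogue for $\Z$ as a group rather than as a ring.

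The closest earlier work concerns automorphisms of $\B_{\kappa}$. Under hypothesis (c), Shelah and Stepr\=ans \cite{ShSt} produced a nontrivial automorphism and Kellner and Shelah \cite{KS} a nowhere trivial one; we use the latter theorem for case (c). Kellner and Shelah also force such an automorphism at an inaccessible with $2^{\kappa}$ large. Other forcing constructions, for $\Po(\omega_1)/\mathrm{fin}$ and at an inaccessible, are given by Shelah and Stepr\=ans \cite{ShSt2} and by Po\'or and Zhang \cite{PZ}. In the other direction Kellner, Latif and Shelah \cite{KLS} forced all automorphisms to be \emph{densely} trivial at an inaccessible. Part (B) removes the word ``densely''. Our forcing resembles theirs in leaving club many intervals undecided, and is an analogue of the groupwise Silver forcing used by Farah and Shelah \cite{FS}. The Boolean counterpart of Theorem \ref{MA}, for automorphisms, is in \cite{LM, KLS}.

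Section \ref{prelim} collects what we need about $\B_{\kappa}$. Part (A) is proved in Sections \ref{first} and \ref{second}, and part (B) in Sections \ref{forcing} and \ref{lifting}. Section \ref{martin} treats Martin's axiom.

\section{Some preliminaries}\label{prelim}

Our set-theoretic terminology is that of \cite{J}.

\begin{notation}
A set is \emph{small} if its cardinality is less than $\kappa$, and \emph{large} otherwise. ``Almost all'' means all but a small set. We write
\begin{itemize}
\item $A+B$ for the symmetric difference;
\item $A\subseteq^*B$ if $A\setminus B$ is small, and $A=^*B$ if $A+B$ is small; and
\item ``$A=^*B$ on $Z$'' for $A\cap Z=^*B\cap Z$.
\end{itemize}
\end{notation}

\begin{definition}
Let $|S|=|T|=\kappa$. A map $h:\Po(S)\to\Po(T)$ is an \emph{almost homomorphism} if it preserves complements and finite unions up to $=^*$. It is \emph{complete} (respectively \emph{countably complete}) if it preserves unions of fewer than $\kappa$ sets (respectively countably many sets) up to $=^*$.

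For $Z\subseteq T$, a function $f$ into $S$ \emph{induces $h$ over $Z$} if $h(A)=^*f^{-1}(A)$ on $Z$ for all $A\subseteq S$. When such an $f$ exists, $h$ is \emph{trivial over} $Z$. We call $h$ \emph{nowhere trivial} if it is trivial over no large set, and \emph{densely trivial} if each large set has a large subset over which $h$ is trivial.
\end{definition}

Statements made for $S=T=\kappa$ will be applied to other sets by way of bijections. We identify an endomorphism of $\B_{\kappa}$ with an almost homomorphism representing it; such an almost homomorphism takes small sets to small sets.

\begin{obs}\label{easy}
The following are immediate from the definitions.
\begin{enumerate}[(i)]
\item Automorphisms of $\B_{\kappa}$ are complete, because joins of fewer than $\kappa$ elements are given by unions.
\item If $h$ is complete and $\delta<\kappa$ then $h$ is trivial over $h(\delta)$: send $\alpha$ to an $x\in\delta$ with $\alpha\in h(\{x\})$, whenever there is one.
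\item If each large subset of $Z$ has a large subset over which $f$ induces $h$, then $f$ induces $h$ over $Z$.
\item An automorphism $h$ is trivial over some large set if and only if there are a large $A$ and an injection $g:A\to\kappa$ with $h(B)=^*g[B]$ for all $B\subseteq A$. So ``nowhere trivial'' has the same meaning as in \cite{KS}, and the property passes to inverses.
\end{enumerate}
\end{obs}

For $X\subseteq\kappa$ we give $\Po(X)$ the topology with basic open sets $[s]=\{x\subseteq X:x\cap\delta=s\}$, where $\delta<\kappa$ and $s\subseteq X\cap\delta$. The ordinal $\delta$ is regarded as part of the data $s$. \emph{Meager} will mean a union of $\kappa$ nowhere dense sets. Since $\kappa$ is regular, no nonempty open set is meager, and the same holds in finite products. When $\kappa$ is inaccessible there is a base of cardinality $\kappa$, and the usual proof of the Kuratowski--Ulam theorem applies. That is, comeager many sections of a comeager set are comeager, and the converse holds for unions of $\kappa$ closed sets.

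A map $F:\Po(X)\to\Po(\kappa)$ is called \emph{continuous} if for each $\alpha$ there is a small $Y_{\alpha}$ such that $A\cap Y_{\alpha}$ determines whether $\alpha\in F(A)$. It is \emph{additive} if $F(A+B)=F(A)+F(B)$ always holds. The use of category to analyze continuous lifts is familiar from $\Po(\omega)/\mathrm{fin}$; see \cite{V}.

\begin{lemma}\label{continuous}
Let $h$ be an endomorphism of $\B_{\kappa}$, let $Z$ be large, and let $F$ be continuous with $F(A)=^*h(A)$ on $Z$ for all $A\subseteq\kappa$. Suppose that either
\begin{enumerate}[(i)]
\item $h$ is an automorphism, or
\item $h$ is countably complete and there is no measurable cardinal below $\kappa$.
\end{enumerate}
Then $h$ is trivial over a large subset of $Z$.
\end{lemma}

\begin{proof}
For $\gamma<\kappa$, the pairs $(x,y)$ such that
$$F(x\cup y)=F(x)\cup F(y)\quad\text{and}\quad F(x\cap y)=F(x)\cap F(y)\quad\text{on }Z\setminus\gamma$$
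form a closed set. These sets cover $\Po(\kappa)^2$, so one of them contains some $[s]\times[s']$, with $s,s'\subseteq\delta$. Put $R=\kappa\setminus\delta$. After discarding a small part of $Z$ we may assume that every $\alpha\in Z$ is at least $\gamma$, lies outside $F(s)\cup F(s')$, and lies in $F(s\cup R)\cap F(s'\cup R)$.

Let $\alpha\in Z$ and $u\subseteq R$. Applying the two equations with one argument equal to $s$, $s'$ or $s'\cup R$, we find that the truth value of $\alpha\in F(t\cup u)$ is the same for each $t\in\{s,s',s\cup s',s\cap s'\}$. The equations now say that
$$\mathcal{U}_{\alpha}=\{A\subseteq\kappa:\alpha\in F(s\cup(A\cap R))\}$$
is an ultrafilter. It contains the small set $Y_{\alpha}$, and $h(A)=^*\{\alpha:A\in\mathcal{U}_{\alpha}\}$ on $Z$ for all $A$. In particular any given small set belongs to almost no $\mathcal{U}_{\alpha}$. By recursion we can therefore shrink $Z$ to a large set for which there are pairwise disjoint small sets $S_{\alpha}\in\mathcal{U}_{\alpha}$. It remains to see that almost all of these ultrafilters are principal. Suppose that $Z'=\{\alpha\in Z:\mathcal{U}_{\alpha}\text{ is nonprincipal}\}$ is large.

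In case (i) take $A_0$ with $h(A_0)=^*Z'$. For almost all $\alpha\in Z'$ we can pick a point of $A_0\cap S_{\alpha}$. These points form a large set $B\subseteq A_0$ which belongs to no $\mathcal{U}_{\alpha}$, $\alpha\in Z'$. Then $h(B)$ is small, contrary to injectivity.

In case (ii) each $S_{\alpha}$, $\alpha\in Z'$, is a union of sets $S_{\alpha,n}\notin\mathcal{U}_{\alpha}$, $n<\omega$. Put $A_n=\bigcup_{\alpha\in Z'}S_{\alpha,n}$. Each $h(A_n)\cap Z'$ is small while $Z'\subseteq^*h(\bigcup_nA_n)$, contrary to countable completeness.
\end{proof}

\begin{lemma}\label{unique}
Let $\kappa$ be inaccessible. Suppose $L,L':\Po(\kappa)\to\Po(\kappa)$ are continuous and additive, and $L(A)=^*L'(A)$ on $Z$ for all $A$. Then there is a single $\gamma<\kappa$ such that $L(A)=L'(A)$ on $Z\setminus\gamma$ for all $A$.
\end{lemma}

\begin{proof}
The sets $\{A:L(A)=L'(A)\text{ on }Z\setminus\gamma\}$ are closed subgroups of $(\Po(\kappa),+)$ which cover it. One of them has interior and hence contains $\Po(\kappa\setminus\delta)$ for some $\delta$. As $2^{|\delta|}<\kappa$, we can increase $\gamma$ so that it contains $\Po(\delta)$ as well.
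\end{proof}

Note that $A\mapsto f^{-1}(A)$ is continuous and additive for any function $f$.

\section{A nowhere trivial automorphism}\label{first}

\begin{construction}\label{flip}
Work in a model $W$ of ZFC. Let $\PP$ be a set of at most $\kappa$ partial functions from $\kappa$ to $2$, each with small domain, ordered by reverse inclusion. Assume that $\PP$ is closed under changing a single value, and that for each $\alpha\in\kappa$ the conditions defined at $\alpha$ are dense. Let $G$ be $\PP$-generic over $W$, with $\kappa$ regular in $W[G]$.

Changing the value at $\alpha$, in each condition defined there, is an automorphism of $\PP$. Let $G_{\alpha}$ be the image of $G$ under it. Then $G_{\alpha}$ is generic, $W[G_{\alpha}]=W[G]$ and $(G_{\alpha})_{\alpha}=G$. For each $A\subseteq\kappa$ in $W[G]$ choose a name $\dot A\in W$ with $\dot A[G]=A$, and put
$$\varphi(A)=\{\alpha\in\kappa:\alpha\in\dot A[G_{\alpha}]\}.$$
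Let $c=\{\alpha:p(\alpha)=1\text{ for some }p\in G\}$.
\end{construction}

\begin{lemma}\label{flipauto}
In $W[G]$ the map $\varphi$ is an automorphism of $\B_{\kappa}$. We have $\varphi(A)=^*A$ for $A\in W$, and $\varphi(c)=^*\kappa\setminus c$.
\end{lemma}

\begin{proof}
A condition $p\in G$ belongs to $G_{\alpha}$ whenever $\alpha\notin\dom p$. So any statement about names which holds under $G$ holds under almost all $G_{\alpha}$. Apply this to the statements $\dot A=\dot B$, $\dot A=\dot B\cup\dot C$, $\dot A=\check\kappa\setminus\dot B$ and $\dot A\subseteq\check\delta$. It follows that $\varphi(A)$ is independent of the choice of name up to $=^*$, and that $\varphi$ is an endomorphism of $\B_{\kappa}$. The last sentence of the lemma follows by using canonical names.

Given $\dot A$, let $\dot B$ be a name such that $\dot B[H]=\{\alpha:\alpha\in\dot A[H_{\alpha}]\}$ for all generic $H$. Then $\dot B$ is a name for $\varphi(A)$, and $\alpha\in\dot B[G_{\alpha}]$ exactly when $\alpha\in\dot A[G]$. Hence $\varphi(\varphi(A))=^*A$, and $\varphi$ is an automorphism.
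\end{proof}

\begin{lemma}\label{flipnowhere}
The automorphism $\varphi$ is nowhere trivial.
\end{lemma}

\begin{proof}
Suppose that $f$ induces $\varphi$ over a large $Z$. The fibers of $f$ in $Z$ are small. Since $\varphi(c)=^*\kappa\setminus c$, we have $f(\alpha)\neq\alpha$ for almost all $\alpha\in Z$. Shrinking $Z$, take $p\in G$ forcing that $\dot Z$ is large and that $\dot f$ is injective and without fixed points on $\dot Z$.

In $W$ list the extensions of $p$ as $(p_i)_{i<\kappa}$, each appearing $\kappa$ times. Recursively choose $q_i\le p_i$ and distinct ordinals $\alpha_i,\beta_i$, above all those chosen earlier, such that $q_i$ forces $\alpha_i\in\dot Z$ and $\dot f(\alpha_i)=\beta_i$. The set $A=\{\alpha_i:i<\kappa\}$ is in $W$, so $\varphi(A)=^*A$. By genericity $q_i\in G$ for $\kappa$ many $i$. For these $i$ we have $\alpha_i\in A\cap Z$ and $f(\alpha_i)\notin A$, which is a contradiction.
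\end{proof}

\begin{theorem}\label{nowhere}
Under each of (a), (b) and (c), the algebra $\B_{\kappa}$ has a nowhere trivial automorphism. It is consistent with GCH that this holds at every uncountable regular $\kappa$.
\end{theorem}

\begin{proof}
Under (c) this is precisely \cite[Theorem 5.3]{KS}.

The forcing in (a) is isomorphic to its product with the set $\PP$ of partial functions from $\kappa$ to $2$ having small domain. The first factor forces $|\PP|=\kappa$, so we can take $W$ to be the extension by that factor. The forcing in (b) is isomorphic to its product with the set $\PP$ of finite partial functions from $\kappa$ to $2$, and we argue in the same way.

Finally, over a model of GCH take the Easton product which adds one Cohen subset to each regular cardinal. Cofinalities and GCH are preserved. For a given $\kappa$, let $\PP$ be the factor at $\kappa$ and let $W$ be the extension by the other factors.
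\end{proof}

\begin{remark}
Lemmas \ref{flipauto} and \ref{flipnowhere} do not use the uncountability of $\kappa$. Hence adding any positive number of Cohen reals to any model adds a nowhere trivial automorphism of $\Po(\omega)/\mathrm{fin}$. Brian and Dow \cite{BD} construct nontrivial automorphisms after adding Cohen reals to a model of CH, under extra hypotheses when at least $\aleph_{\omega}$ reals are added.
\end{remark}

\section{The homomorphic projections}\label{second}

\begin{construction}\label{proj}
Let $\varphi$ be a nowhere trivial automorphism of $\B_{\kappa}$, and let $\U=(\chi,\mathcal{S})$ have $2\le|\chi|<\kappa$. Given $\sigma\in\U^{\kappa}$, completeness shows that the sets $\varphi(\sigma^{-1}(x))$, $x\in\chi$, partition $\kappa$ apart from a small set. So there is a $\tau$, unique up to $\sim$, with
$$\tau^{-1}(x)=^*\varphi(\sigma^{-1}(x))\quad\text{for all }x\in\chi.$$
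Put $\Phi[\sigma]_{\sim}=[\tau]_{\sim}$. Splitting $\kappa$ into two large halves, identify $\U^{\kappa}$ with $\U^{\kappa}\times\U^{\kappa}$, and likewise for the quotients. Define
$$\E_0(a,b)=(a,\Phi a).$$
If $\U$ has an average, applied coordinatewise to sequences, also define
$$\E_1(a,b)=\bigl(\Av(a,\Phi^{-1}b),\ \Av(\Phi a,b)\bigr).$$
\end{construction}

\begin{lemma}\label{projgood}
The map $\Phi$ is an automorphism of $\U^{\kappa}\tails$. Both $\E_0$ and $\E_1$ are homomorphic projections onto the graph of $\Phi$.
\end{lemma}

\begin{proof}
The same construction applied to $\varphi^{-1}$ gives an inverse for $\Phi$. Let $s$ be any $n$-ary operation on $\chi$. At almost all points of $\bigcap_{i<n}\varphi(\sigma_i^{-1}(x_i))$, both $\Phi s(\sigma_0,\dots,\sigma_{n-1})$ and $s(\Phi\sigma_0,\dots,\Phi\sigma_{n-1})$ have the value $s(x_0,\dots,x_{n-1})$. There are fewer than $\kappa$ such sets and they almost cover $\kappa$. So $\Phi$ commutes with $s$.

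Thus $\Phi$ is an automorphism which commutes with $\Av$, and $\E_0,\E_1$ are homomorphisms into its graph. Both are the identity on the graph; for $\E_1$ this uses $\Av(x,x)=x$.
\end{proof}

\begin{theorem}\label{projections}
If $\B_{\kappa}$ has a nowhere trivial automorphism, then the conclusion of part (A) of the Main Theorem holds.
\end{theorem}

\begin{proof}
Take $\E=\E_0$ and let $J$ be the second half of $\kappa$, or, when there is an average, take $\E=\E_1$ and $J=\kappa$. Conclusion (1) follows from Lemma \ref{projgood}.

Choose distinct $x_0,x_1\in\chi$. When there is an average, order them so that $\Av(x_0,x_1)\neq x_0$. Let $\sigma_A$ have the value $x_1$ on $A$ and $x_0$ elsewhere. Given a lift $\Delta$, let $F(A)$ be the set of places where the second component of $\Delta(\sigma_A,\sigma_{\emptyset})$ differs from $x_0$. The definition of $\E$ gives
\begin{equation}\label{read}
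F(A)=^*\varphi(A)\quad\text{for all }A\subseteq\kappa.
\end{equation}
Suppose the coordinates of $\Delta$ have small supports on a large subset $Z$ of the second half. Then $A\mapsto F(A)\cap Z$ is continuous, and Lemma \ref{continuous}(i) contradicts the choice of $\varphi$. For $\E_1$ the first half is handled symmetrically, using $\varphi^{-1}$. This proves (2).

If $\Av(x,y)\notin\{x,y\}$, then the sequence equal to $x$ on the first half and $y$ on the second witnesses (3), as $\E_1$ takes it to the constant $\Av(x,y)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{slender}]
We use the theorem of {\L}o\'s and Eda \cite[Theorem III.3.2]{EM}: for each homomorphism $\theta:N^{\kappa}\to N$ there are finitely many ultrafilters on $\kappa$ such that $\theta\sigma=0$ whenever $\{\alpha:\sigma(\alpha)\neq0\}$ belongs to none of them.

Suppose that $\Delta$ is a homomorphic lift of $\E_0$, and take $x_0=0$ in the previous proof. Apply the quoted theorem to each coordinate of the second component of $\sigma\mapsto\Delta(\sigma,0)$. At most $\kappa$ ultrafilters arise. There is a family of $\kappa^+$ large subsets of $\kappa$ with pairwise small intersections, and a uniform ultrafilter contains at most one of them. So some large $B$ lies in none of the uniform ultrafilters that arise. Each of the other ultrafilters contains a small set, and therefore $A\mapsto F(A\cap B)$ is continuous. By \eqref{read} we have $F(A\cap B)=^*\varphi(A)$ on the large set $\varphi(B)$, contradicting Lemma \ref{continuous}(i). The statement about GCH follows from Theorem \ref{nowhere}.
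\end{proof}

\section{An iteration of Silver forcings}\label{forcing}

In this section and the next, $\kappa$ is inaccessible.

\begin{definition}
Let $C\subseteq\kappa$ be a club with $0\in C$. For $\alpha\in\kappa$ put
$$\alpha^-_C=\max(C\cap(\alpha+1)),\qquad\alpha^+_C=\min(C\setminus(\alpha+1)).$$
The intervals $[\delta,\delta^+_C)$, $\delta\in C$, are the \emph{blocks} of $C$. For $D\subseteq C$ let $X(C,D)=\{\alpha:\alpha^-_C\in D\}$. A set is \emph{$C$-thin} if it is disjoint from $X(C,D)$ for some club $D\subseteq C$.

The forcing $\QQ_C$ consists of the functions $p:\kappa\setminus X(C,D_p)\to2$, where $D_p\subseteq C$ is club, ordered by reverse inclusion. We identify the union of the generic filter with a set $\eta\subseteq\kappa$.
\end{definition}

By a \emph{Silver iteration} we mean an iteration with supports of cardinality $\le\kappa$ whose $\beta$th iterand is $\QQ_{C_{\beta}}$, as computed in the intermediate extension, where the sequence $(C_{\beta})$ is in the ground model.

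The union of a decreasing sequence of fewer than $\kappa$ conditions of $\QQ_C$ is a condition, whose club is the intersection of their clubs. So Silver iterations are ${<}\kappa$-closed, with limits given by coordinatewise unions.

The next lemma is a form of Shelah's strong properness \cite[Chapter IX]{Sh}, proved by fusion in the manner of Kanamori \cite{Ka}. It is important that the sets $\D_{\xi}$ need not belong to $M$. A \emph{suitable model} is an $M\prec H(\theta)$, for large regular $\theta$, which has cardinality $\kappa$, includes $\kappa$, contains the iteration and any other parameters under discussion, and is closed under sequences of length $<\kappa$.

\begin{lemma}\label{fusion}
Let $\PP$ be a Silver iteration, $M$ a suitable model and $p\in\PP\cap M$. For $\xi<\kappa$ let $\D_{\xi}\subseteq\PP\cap M$ be dense below $p$ in $\PP\cap M$. Then there is $q\le p$ such that each $\D_{\xi}$ has a small subset which is predense below $q$.

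If $\PP=\QQ_C$, we can arrange that $q\cup s$ extends a member of $\D_{\xi}$ whenever $s:\xi^+_C\to2$ is compatible with $q$.
\end{lemma}

\begin{proof}
In $\QQ_C$ write $q\le_{\xi}p$ if $q\le p$ and $D_q\cap(\xi+1)=D_p\cap(\xi+1)$. This relation is preserved by unions of fewer than $\kappa$ conditions. Suppose $(p_{\xi})_{\xi_0\le\xi<\kappa}$ is decreasing and continuous at limits, with $p_{\xi+1}\le_{\xi}p_{\xi}$. Then its union is a condition. Indeed, each limit ordinal above $\xi_0$ in the diagonal intersection of the clubs $D_{p_{\xi}}$ belongs to all of them.

For a small set $K$ of coordinates and $p,q\in\PP$, write $q\le_{K,\xi}p$ if $q\le p$ and $q\res\beta\Vdash q(\beta)\le_{\xi}p(\beta)$ for all $\beta\in K$. Express the set of coordinates lying in $M$ as an increasing union of small sets $K_{\xi}$, $\xi<\kappa$; if $\PP=\QQ_C$ take every $K_{\xi}=\{0\}$. We construct a continuous decreasing sequence $(p_{\xi})_{\xi<\kappa}$ of elements of $\PP\cap M$, with $p_0=p$ and $p_{\xi+1}\le_{K_{\xi},\xi}p_{\xi}$. All the supports are included in $M$. By induction on the coordinates, the coordinatewise union $q$ will be a condition extending each $p_{\xi}$.

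Fix $\xi$ and put $K=K_{\xi}$. A \emph{stem} is a sequence $s=(s_{\beta})_{\beta\in K}$ with $s_{\beta}:\xi^+_{C_{\beta}}\to2$. There are fewer than $\kappa$ stems, and all are in $M$. Say that $r$ \emph{realizes} $s$ if $r\res\beta\Vdash s_{\beta}\subseteq r(\beta)$ for each $\beta\in K$. By ${<}\kappa$-closure, the conditions which realize some stem are dense.

Starting from $p_{\xi}$, we treat the stems one after another, taking unions at limit steps. Let $p'\in M$ be the current condition and $s$ the current stem. If no extension of $p'$ realizes $s$, do nothing. Otherwise, by elementarity and density, there is $r_s\in\D_{\xi}$ which extends $p'$ and realizes $s$. Replace $p'$ by the condition $p''\in M$ for which $p''(\beta)$ is a name for
\[
\begin{cases}
p'(\beta)&\text{if }r_s\res\beta\text{ is not in the generic filter},\\
r_s(\beta)&\text{if it is, and }\beta\notin K,\\
\bigl(p'(\beta)\res\xi^+_{C_{\beta}}\bigr)\cup\bigl(r_s(\beta)\res[\xi^+_{C_{\beta}},\kappa)\bigr)&\text{if it is, and }\beta\in K.
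\end{cases}
\]
Then $p''\le_{K,\xi}p'$. Moreover, any $r\le p''$ which realizes $s$ extends $r_s$. For if $r\res\beta\le r_s\res\beta$, then $r\res\beta$ forces the second or third case, and in the third case it forces $r(\beta)\supseteq s_{\beta}\cup p''(\beta)\supseteq r_s(\beta)$.

Let $p_{\xi+1}$ be the condition reached after all stems have been treated. The conditions $r_s$ which were chosen are predense below it. For the last assertion, note that $q\cup s$ is an extension of $q$ which realizes $s$.
\end{proof}

The next lemma will let us ignore the tail of the iteration. Say that $\tau:\kappa\to2$ \emph{uniformizes} a family $\mathcal{F}$ of partial functions from $\kappa$ to $2$ if each $t\in\mathcal{F}$ agrees with $\tau$ at almost all points of $\dom t$.

\begin{lemma}\label{preserve}
If a ground model family $\mathcal{F}$ is uniformized in an extension by a Silver iteration, then it is uniformized in the ground model.
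\end{lemma}

\begin{proof}
Let $p$ force that $\dot\tau$ uniformizes $\mathcal{F}$, and let $M$ be suitable with $p,\dot\tau\in M$. List the extensions of $p$ in $M$ as $(r_i)_{i<\kappa}$. Let $\tau_i$ be the partial function consisting of the values of $\dot\tau$ decided by $r_i$. Each $t\in\mathcal{F}$ agrees with each $\tau_i$ at almost all points of their common domain.

We claim that for each $t\in\mathcal{F}$ there is an $i$ with $\dom t\subseteq^*\dom\tau_i$. If not, then for every $\gamma<\kappa$ each $r_i$ has an extension in $M$ which forces $\dot\tau(\alpha)\neq t(\alpha)$ for some $\alpha\in\dom t\setminus\gamma$. Lemma \ref{fusion} then gives $q\le p$ forcing that $\dot\tau$ and $t$ differ unboundedly often, which is impossible.

Define $\tau(\alpha)=\tau_i(\alpha)$ for the least $i$ with $\alpha\in\dom\tau_i$, and $\tau(\alpha)=0$ if there is no such $i$. By the claim, fewer than $\kappa$ of the $\tau_i$ account for almost all values of $\tau$ on $\dom t$. So $\tau$ uniformizes $\mathcal{F}$.
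\end{proof}

\begin{construction}\label{model}
Assume $2^{\kappa}=\kappa^+$ in $V$, and put $\lambda=\kappa^{++}$. Choose $(C_{\beta})_{\beta<\lambda}$ so that every club containing $0$ is $C_{\beta}$ for stationarily many $\beta$ of cofinality $\kappa^+$. Let $\PP_{\lambda}$ be the corresponding Silver iteration and let $G$ be generic for it. We write $G_{\beta}$ for the restriction of $G$ to $\PP_{\beta}$.
\end{construction}

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}[(i)]
\item Cofinalities are preserved, $V[G]\models2^{\kappa}=\kappa^{++}$, and every club of $\kappa$ in $V[G]$ includes a club from $V$.
\item For each $\beta<\lambda$, $V[G]$ is an extension of $V[G_{\beta}]$ by a Silver iteration.
\item Let $h:\Po(\kappa)\to\Po(\kappa)$ be in $V[G]$, and let $C\in V$ be a club containing $0$. There is $\beta$ with $C_{\beta}=C$ such that $h\res V[G_{\beta}]\in V[G_{\beta}]$ and
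$$\bigl(H(\kappa^+)^{V[G_{\beta}]},\in,h\res V[G_{\beta}]\bigr)\prec\bigl(H(\kappa^+)^{V[G]},\in,h\bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{fusion}, for every function $e$ from $\kappa$ to the ordinals in $V[G]$ there is a sequence $(S_{\xi})_{\xi<\kappa}\in V$ of small sets with $e(\xi)\in S_{\xi}$. So $\kappa^+$ is preserved, and each set of $\kappa$ ordinals is covered by such a set from $V$. Also each function from $\kappa$ to $\kappa$ is dominated by one from $V$, which gives the statement about clubs. The covering property is what is needed for the usual factorization of an iteration \cite[\S5]{Ba}, and (ii) follows.

By recursion on $\beta\le\lambda$, let $\PP'_{\beta}$ consist of those conditions in $\PP_{\beta}$ all of whose coordinates are short names. Here a $\PP_{\gamma}$-name is \emph{short} if it consists of at most $\kappa$ pairs $(\check x,r)$ with $x\in\kappa\times2$ and $r\in\PP'_{\gamma}$. Inductively $|\PP'_{\beta}|\le\kappa^+$ for $\beta<\lambda$.

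We check by induction that $\PP'_{\beta}$ is dense. Given $p$, run the proof of Lemma \ref{fusion} with $\D_{\xi}$ listing the traces on $M$ of all dense sets belonging to $M$. For $\gamma\in M\cap\beta$ the condition $q\res\gamma$ is $(M,\PP_{\gamma})$-generic. It therefore forces $q(\gamma)=\bigcup_{\xi}p_{\xi}(\gamma)$ to be equal to the short name
$$\{(\check x,r):r\in\PP'_{\gamma}\cap M\text{ and }r\Vdash\check x\in p_{\xi}(\gamma)\text{ for some }\xi<\kappa\}.$$
So $q$ is equivalent to a member of $\PP'_{\beta}$. In the same way every subset of $\kappa\times2$ in $V[G_{\beta}]$ has a short name. Hence $2^{\kappa}=\kappa^+$ in $V[G_{\beta}]$ for $\beta<\lambda$, and $2^{\kappa}=\lambda$ in $V[G]$. The $\Delta$-system lemma shows that $\PP'_{\lambda}$ is $\kappa^{++}$-cc. This completes (i).

For (iii), observe that when $\cof(\beta)\ge\kappa^+$ every short $\PP_{\beta}$-name is a $\PP_{\gamma}$-name for some $\gamma<\beta$. Thus the sets $H(\kappa^+)^{V[G_{\beta}]}$, $\beta<\lambda$, form a chain of sets of cardinality $\kappa^+$. The chain is continuous at cofinality $\kappa^+$ and has union $H(\kappa^+)^{V[G]}$. So elementarity holds for all $\beta$ of cofinality $\kappa^+$ in a club. By the chain condition we can assign to each short name $\dot A$ for a subset of $\kappa$ a $\PP_{\gamma}$-name for $\dot h(\dot A)$, for some $\gamma<\lambda$. If $\beta$ has cofinality $\kappa^+$ and is closed under this assignment, then $h\res V[G_{\beta}]\in V[G_{\beta}]$. The chain condition also preserves stationary subsets of $\lambda$, so we can find such a $\beta$ with $C_{\beta}=C$.
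\end{proof}

\section{Lifting in the extension}\label{lifting}

Unless stated otherwise we work in the model $V[G]$ of Construction \ref{model}. The next lemma is the only place where the generic sets are used directly.

\begin{lemma}\label{key}
Let $h:\Po(\kappa)\to\Po(\kappa)$ be a complete almost homomorphism, and let $C\in V$ be a club containing $0$. There are a club $D\subseteq C$ and a continuous additive $L:\Po(\kappa)\to\Po(\kappa)$ such that
$$L(A)=^*h(A)\text{ on }h(Y)$$
for every $C$-thin $Y\subseteq X(C,D)$ and every $A\subseteq\kappa$.
\end{lemma}

\begin{proof}
Take $\beta$ as in Lemma \ref{basic}(iii) and put $V_1=V[G_{\beta}]$. Continuous maps are coded by elements of $H(\kappa^+)$, so by elementarity it suffices to prove the conclusion in $V_1$.

Let $\eta$ be the $\QQ_C$-generic set added at stage $\beta$. If $Y\in V_1$ is $C$-thin there, then by density $\eta\cap Y\in V_1$. Consider, for all such $Y$, the characteristic function of $h(\eta\cap Y)$ restricted to $h(Y)$. This family belongs to $V_1[\eta]$, and it is uniformized in $V[G]$ by the characteristic function of $h(\eta)$. By Lemmas \ref{preserve} and \ref{basic}(ii) it is uniformized in $V_1[\eta]$.

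From now on we work in $V_1$. Take $p\in\QQ_C$ forcing that a name $\dot\tau$ gives such a uniformization, and apply the last assertion of Lemma \ref{fusion} to the conditions deciding the values of $\dot\tau$. We get $q\le p$ and a continuous $F:\Po(X)\to\Po(\kappa)$, where $D=D_q$ and $X=X(C,D)$, such that
\begin{equation}\label{forced}
q\Vdash F(\eta\cap X)=^*h(\eta\cap Y)\text{ on }h(Y)
\end{equation}
for every $C$-thin $Y$. Each $C$-thin subset of $X$ is included in a set $Y=X\setminus X'$, where $X'=X(C,D')$ and $D'\subseteq D$ is club. We need only consider $Y$ of this form.

\medskip
\noindent\textbf{Step One.} \emph{For each $a\subseteq Y$ the set
$$\mathcal{G}_a=\{z\subseteq X':F(a\cup z)=^*h(a)\text{ on }h(Y)\}$$
is comeager.}

Let $O_{\gamma}$ be the open set of those $z$ for which $F(a\cup z)$ and $h(a)$ differ somewhere in $h(Y)\setminus\gamma$. If $\mathcal{G}_a$ includes no dense open set, then there is a basic open $[s]$ in which every $O_{\gamma}$ is dense. We may assume that $s$ has length $\delta_0\in D'$.

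Construct a continuous increasing sequence $(\delta_{\gamma})_{\gamma<\kappa}$ in $D'$ and sets $u_{\gamma}\subseteq X'\cap[(\delta_{\gamma})^+_C,\delta_{\gamma+1})$ such that every $z\in[s]$ whose trace on this interval is $u_{\gamma}$ lies in $O_{\gamma}$. To find $u_{\gamma}$, go through the fewer than $\kappa$ possibilities for $z\cap(\delta_{\gamma})^+_C$, lengthening $u_{\gamma}$ for each in turn. Now extend $q$ by prescribing $a$ on $Y$, $s$ on $X'\cap\delta_0$, and each $u_{\gamma}$ on its part of $X'$. The result is a condition with club $\{\delta_{\gamma}:\gamma<\kappa\}$. It forces that $\eta\cap Y=a$ and that $F(\eta\cap X)$ differs from $h(a)$ unboundedly often in $h(Y)$. This contradicts \eqref{forced}.

\medskip
\noindent\textbf{Step Two.} \emph{The set $\mathcal{G}=\{x\subseteq X:F(x)=^*h(x)\text{ on }h(Y)\}$ is comeager.}

The set of triples $(a,z,z')$ with $F(a\cup z)=^*F(a\cup z')$ on $h(Y)$ is a union of $\kappa$ closed sets. Its section over $a$ includes $\mathcal{G}_a\times\mathcal{G}_a$, so it is comeager. Hence for comeager many $(a,z)$ its section over $(a,z)$ is comeager, and so meets $\mathcal{G}_a$. For such a pair $z\in\mathcal{G}_a$. As $h(a\cup z)=^*h(a)$ on $h(Y)$, this says that $a\cup z\in\mathcal{G}$.

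\medskip
\noindent\textbf{Step Three.} We define $L$, without reference to $Y$. For $\delta<\kappa$ let $f_{\delta}:h(\delta)\to\delta$ be given by Observation \ref{easy}(ii). For $s\subseteq X\cap\delta$ define a continuous map on $\Po(X)$ by
$$L_s(x)=F(s\cup(x\setminus\delta))+F(s)+f_{\delta}^{-1}(x\cap\delta).$$
Let $W_s$ be the set of all $\alpha$ for which $x\mapsto L_s(x)\cap\{\alpha\}$ is additive. Enumerate the $s$ in order type $\kappa$. Put $\alpha\in L(A)$ if $\alpha$ belongs to some $W_s$, and $\alpha\in L_s(A\cap X)$ for the first such $s$. Then $L$ is continuous and additive.

Now fix $Y$ and the set $\mathcal{G}$ of Step Two. We make two claims:
\begin{enumerate}[(i)]
\item for all $s$ and all $x\subseteq X$ we have $L_s(x)=^*h(x)$ on $W_s\cap h(Y)$;
\item $h(Y)\subseteq^*W_s$ for some $s$.
\end{enumerate}

For comeager many $x$ we have $s\cup(x\setminus\delta)\in\mathcal{G}$, and then $L_s(x)+h(x)=^*F(s)+h(s)$ on $h(Y)$. Every subset of $X$ is the sum of two such $x$. Since $L_s+h$ is additive up to $=^*$ on $W_s$, claim (i) follows.

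For comeager many $(x,y)$ all of $x$, $y$ and $x+y$ are in $\mathcal{G}$, so that $F(x+y)=^*F(x)+F(y)$ on $h(Y)$. By the category theorem there are $\gamma,\delta<\kappa$ and $s,s'\subseteq X\cap\delta$ such that, for all $u,v\subseteq X\setminus\delta$,
$$F(s+s'+u+v)=F(s+u)+F(s'+v)\quad\text{on }h(Y)\setminus\gamma.$$
Add together the four instances given by the pairs $(u,v)$, $(u+v,\emptyset)$, $(\emptyset,v)$ and $(v,\emptyset)$. This yields
$$F(s+u+v)+F(s+u)+F(s+v)+F(s)=\emptyset\quad\text{on }h(Y)\setminus\gamma.$$
Hence $h(Y)\setminus\gamma\subseteq W_s$, which proves (ii).

By (ii), fewer than $\kappa$ of the maps $L_s$ account for $L$ at almost all points of $h(Y)$. So (i) gives $L(A)=^*h(A\cap X)=^*h(A)$ on $h(Y)$.
\end{proof}

We pass from thin sets to all of $\kappa$ by a descending sequence of clubs. This device is standard in club guessing, and it also occurs in \cite{KS}.

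\begin{lemma}\label{glue}
For each complete almost homomorphism $h$ there is a single function $f$ which induces $h$ over every set over which $h$ is trivial. In particular, if $h$ is densely trivial then it is trivial.
\end{lemma}

\begin{proof}
Let $C^0=\kappa$. Given $C^n\in V$, obtain $D^n$ and $L^n$ from Lemma \ref{key}, put $X_n=X(C^n,D^n)$, and choose a club $C^{n+1}\in V$ with $0\in C^{n+1}\subseteq D^n\cup\{0\}$. Let $\delta$ be a nonzero element of $\bigcap_nC^n$. For $x\ge\delta$ the ordinals $x^-_{C^n}$ are positive and nonincreasing in $n$. Two consecutive ones must be equal, and then $x\in X_n$ for the corresponding $n$. Thus $\kappa=\delta\cup\bigcup_nX_n$, and $h(\delta)\cup\bigcup_nh(X_n)=^*\kappa$.

On $h(\delta)$ let $f$ be given by Observation \ref{easy}(ii). For other $\alpha$ let $n$ be least with $\alpha\in h(X_n)$. Let $f(\alpha)$ be the point $x$ such that $\alpha\in L^n(A)\Leftrightarrow x\in A$ for all $A$. If there is no such $n$ or $x$, put $f(\alpha)=0$.

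Suppose $f'$ induces $h$ over $Z$. By Lemma \ref{unique}, $f$ and $f'$ agree almost everywhere on $Z\cap h(\delta)$. If they do not agree almost everywhere on $Z$, then they disagree throughout a large $Z'\subseteq Z\setminus h(\delta)$ on which the least $n$ above is constant. As $Z'\subseteq h(X_n)$, we may assume $f'[Z']\subseteq X_n$. We may also assume that $Y=f'[Z']$ is $C^n$-thin. Indeed, either $f'$ is bounded on a large subset of $Z'$, or we can pick points whose images lie in a nonstationary set of $\kappa$ many blocks. Now $Z'\subseteq^*h(Y)$, so $L^n(A)=^*(f')^{-1}(A)$ on $Z'$ for all $A$. By Lemma \ref{unique}, $f=f'$ almost everywhere on $Z'$, a contradiction.

The last sentence follows from Observation \ref{easy}(iii).
\end{proof}

This suffices for automorphisms. A general endomorphism might send every thin set to a small set, and Lemma \ref{key} would then say nothing about it. To exclude this we assume, in the next two lemmas, that $\kappa$ is the least inaccessible.

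\begin{definition}
Let $|T|=\kappa$. A complete almost homomorphism $h:\Po(T\times\kappa)\to\Po(T)$ is \emph{fibered} if $h(S\times\kappa)=^*S$ for all $S\subseteq T$. For a statement $\psi$ about pairs $(\alpha,x)\in T\times\kappa$ write
$$\|\psi\|=h(\{(\alpha,x):\psi(\alpha,x)\}).$$
Inside $\|\cdot\|$, a function on $T$ is evaluated at $\alpha$ and a function on $T\times\kappa$ at $(\alpha,x)$.
\end{definition}

If $\psi$ depends only on $\alpha$ then $\|\psi\|=^*\{\alpha:\psi(\alpha)\}$. If $T'\subseteq T$ is large, then $A\mapsto h(A)\cap T'$ is a fibered map on $\Po(T'\times\kappa)$; we call this \emph{restricting to} $T'$.

\begin{lemma}\label{bounded}
Let $h$ be fibered and let $g:T\times\kappa\to\kappa$. There is $f:T\to\kappa$ such that $\|g<b\|\subseteq^*\|g=f\|$ for every $b:T\to\kappa$.
\end{lemma}

\begin{proof}
The map $A\mapsto\|(\alpha,g)\in A\|$ is fibered, so we may assume $g(\alpha,x)=x$. Fix $b$ and a large $Z\subseteq\|x<b\|$. We may assume $b>0$ on $Z$. Let $S=\{(\alpha,x):\alpha\in Z,\ x<b(\alpha)\}$. Then $A\mapsto h(A)\cap Z$ is a complete almost homomorphism from $\Po(S)$ to $\Po(Z)$ which takes small sets to small sets.

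Identify $S$ with $\kappa$ so that its fibers over $Z$ become consecutive intervals. By Lemma \ref{basic}(i) there is a club $C\in V$, with $0\in C$, each block of which is a union of fibers. Take $D$ from Lemma \ref{key}, and let $Y=X(C,D_0)$ for a large nonstationary $D_0\subseteq D$. This $Y$ is $C$-thin. It is a union of $\kappa$ many fibers, so $h(Y)\cap Z$ is large. By Lemmas \ref{key} and \ref{continuous}(ii), $h$ is trivial over a large subset of $Z$.

Let $\alpha\mapsto(e(\alpha),f(\alpha))$ be the function given for $h$ by Lemma \ref{glue}. By what we have just shown, it induces $h$ over $\|x<b\|$ for every $b$. Since $h$ is fibered, Lemma \ref{unique} gives $e(\alpha)=\alpha$ for almost all $\alpha\in\|x<b\|$. Applying $h$ to the graph of $f$, we get $\|x<b\|\subseteq^*\|x=f\|$.
\end{proof}

\begin{lemma}\label{fibered}
If $h$ is fibered then $\|x=f\|=^*T$ for some $f:T\to\kappa$. Consequently $\alpha\mapsto(\alpha,f(\alpha))$ induces $h$ over $T$.
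\end{lemma}

\begin{proof}
Call $g:T\times\kappa\to\kappa$ \emph{unbounded} if $\|g<b\|$ is small for every $b:T\to\kappa$. Take $f$ from Lemma \ref{bounded} for the function $x$. If the lemma fails, then after restricting to $T\setminus\|x=f\|$ the function $x$ is unbounded. We will show that for every unbounded $g$ there is an unbounded $g'$ with $\|g'<g\|=^*T$. Repeating this $\omega$ times and using completeness, we then find a point $(\alpha,x)$ at which the functions form an infinite descending sequence of ordinals.

Let $C$ consist of $0$ and the uncountable strong limit cardinals below $\kappa$. The latter are all singular. The function $g^-_C$ is at most $g$, and it is unbounded because $\|g^-_C<b\|\subseteq^*\|g<b^+_C\|$. So we may assume that all values of $g$ are singular cardinals.

Apply Lemma \ref{bounded} to the function $\cof g$, obtaining $n:T\to\kappa$, and put $R=\|\cof g=n\|$. For $\alpha\notin R$ set $g'(\alpha,x)=\cof g(\alpha,x)$. This is less than $g$, and $\|g'<b\|\setminus R$ is small for all $b$. It remains to define $g'$ for $\alpha\in R$, in the case that $R$ is large. Restricting to $R$, we assume $\|\cof g=n\|=^*T$ and $n>0$.

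Let $(e_j(\alpha,x))_{j<\cof g(\alpha,x)}$ be a cofinal sequence in $g(\alpha,x)$, and put $e_j(\alpha,x)=0$ for larger $j$. Let $T'=\{(\alpha,j):\alpha\in T,\ j<n(\alpha)\}$. For $A\subseteq T'\times\kappa$ define
$$v_A(\alpha,x)=\{j<n(\alpha):((\alpha,j),e_j(\alpha,x))\in A\}.$$
For fixed $\alpha$ there are only $2^{|n(\alpha)|}<\kappa$ possible values. Coding them by ordinals, we get from Lemma \ref{bounded} a function $w_A$ on $T$, unique almost everywhere, with $\|v_A=w_A\|=^*T$. Put
$$h'(A)=\{(\alpha,j)\in T':j\in w_A(\alpha)\}.$$
The assignment $A\mapsto v_A$ preserves unions and complements pointwise. Since $h$ is complete and fibered, $A\mapsto w_A$ preserves complements and unions of fewer than $\kappa$ sets at almost all $\alpha$. A subset of $T'$ is small exactly when its projection to $T$ is small. Hence $h'$ is a complete almost homomorphism. It is fibered, since $v_{S\times\kappa}(\alpha,x)=\{j:(\alpha,j)\in S\}$.

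For $b:T\to\kappa$ let $A_b=\{((\alpha,j),y)\in T'\times\kappa:y<b(\alpha)\}$. Lemma \ref{bounded}, applied to $h'$, gives a function $f':T'\to\kappa$ whose graph $\Gamma$ satisfies $h'(A_b)\subseteq^*h'(\Gamma)$ for all $b$. Put $b_0(\alpha)=\sup_{j<n(\alpha)}(f'(\alpha,j)+1)$, so that $\Gamma\subseteq A_{b_0}$. Then
\begin{equation}\label{top}
h'(A_b)\subseteq^*h'(A_{b_0})\quad\text{for all }b:T\to\kappa.
\end{equation}
As $g$ is unbounded, $\|e_j\ge b_0\text{ for some }j<n\|=^*T$. So for almost all $\alpha$ we can choose $j(\alpha)<n(\alpha)$ with $j(\alpha)\notin w_{A_{b_0}}(\alpha)$; for the remaining $\alpha$ take $j(\alpha)=0$. Define $g'(\alpha,x)=e_{j(\alpha)}(\alpha,x)$. Then $g'<g$, and for each $b$ the set
$$\|g'<b\|=^*\{\alpha:j(\alpha)\in w_{A_b}(\alpha)\}$$
is small by \eqref{top}. So $g'$ is unbounded, as required.
\end{proof}

We can now assemble part (B) of the Main Theorem.

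\begin{theorem}\label{rigid}
In $V[G]$ every automorphism of $\B_{\kappa}$ is trivial. If $\kappa$ is the least inaccessible, then every countably complete endomorphism of $\B_{\kappa}$ is trivial, and every endomorphism of the unital ring $\Z^{\kappa}\tails$ is $[\sigma]_{\sim}\mapsto[\sigma\circ f]_{\sim}$ for some $f$.
\end{theorem}

\begin{proof}
Let $h$ be an automorphism, let $Z$ be large, and take $A_0$ with $h(A_0)=^*Z$. Identify $A_0$ with $\kappa$ and apply Lemma \ref{key}, with $C=\kappa$, to the map $A\mapsto h(A)\cap Z$ on $\Po(A_0)$. We get a large $Y\subseteq A_0$ such that $h$ agrees, up to $=^*$, with a continuous map on the large set $h(Y)\cap Z$. By Lemma \ref{continuous}(i), $h$ is trivial over a large subset of $Z$. So $h$ is trivial by Lemma \ref{glue}.

Now let $\kappa$ be the least inaccessible and let $h$ be a countably complete endomorphism. First we note that $h$ is complete. Let $(A_i)_{i<\mu}$ be a partition of $\kappa$ with $\mu<\kappa$. Since $2^{\mu}\cdot2^{\aleph_0}<\kappa$, for almost all $\alpha$ the family $\{S\subseteq\mu:\alpha\in h(\bigcup_{i\in S}A_i)\}$ is a countably complete ultrafilter. Such an ultrafilter is principal, so $\bigcup_ih(A_i)=^*\kappa$.

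By Lemma \ref{glue} it is enough to show that $h$ is trivial over a large subset of a given large $Z$. The family $\{A:h(A)\cap Z\text{ is small}\}$ is a proper $\kappa$-complete ideal containing the singletons. Solovay \cite{So} proved that if such an ideal is $\kappa$-saturated then $\kappa$ is weakly Mahlo, and the least inaccessible is not. So there is a partition $(K_i)_{i<\kappa}$ of $\kappa$ with every $h(K_i)\cap Z$ large.

Apply Lemma \ref{key}, with $C=\kappa$, to $h_1(S)=h(\bigcup_{i\in S}K_i)$, obtaining $D$ and $L$. Let $Y\subseteq D$ be large and nonstationary. For $i\in Y$ we have $h(K_i)\subseteq^*h_1(Y)$, and the constant function $i$ induces $h_1$ over $h(K_i)$. By Lemma \ref{unique} we can therefore choose distinct points $\alpha_i\in Z\cap h_1(Y)$, $i\in Y$, such that $\alpha_i\in L(S)\Leftrightarrow i\in S$ for all $S$. With $T=\{\alpha_i:i\in Y\}$ this gives
$$h_1(S)\cap T=^*\{\alpha_i:i\in S\}\quad\text{for all }S\subseteq Y.$$
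It follows that
$$h_2(A)=T\cap h(\{x:x\in K_i\text{ and }(\alpha_i,x)\in A\text{ for some }i\in Y\})$$
is a fibered map on $\Po(T\times\kappa)$. Take $f$ from Lemma \ref{fibered}. For $B\subseteq\kappa$ we have $h(B)\cap T=^*h_2(T\times B)=^*f^{-1}(B)$, so $h$ is trivial over $T$.

Finally, let $\E$ be a ring endomorphism of $\Z^{\kappa}\tails$. Its action on idempotents is an endomorphism $h$ of $\B_{\kappa}$. Suppose $\E[\sigma]_{\sim}=[\tau]_{\sim}$, and put $A_n=\sigma^{-1}(n)$. From $(\sigma-n)1_{A_n}=0$ we get $h(A_n)\subseteq^*\tau^{-1}(n)$. The sequence $(\sigma-n)^2+1_{A_n}-1$ is nonnegative, hence a sum of four squares. So $(\tau-n)^2+1_{h(A_n)}-1$ is almost everywhere nonnegative, which gives $\tau^{-1}(n)\subseteq^*h(A_n)$. Thus $h(\sigma^{-1}(n))=^*\tau^{-1}(n)$ for all $n\in\Z$. Every countable partition of $\kappa$ arises from some $\sigma$, so $h$ is countably complete. If $f$ induces $h$, the same equation shows that $\tau\sim\sigma\circ f$.
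\end{proof}

\section{Lifting under Martin's axiom}\label{martin}

In this section we assume Martin's axiom, $\kappa$ is regular with $\aleph_0<\kappa<2^{\aleph_0}$, and $\Z$ is regarded as a group. We use two standard consequences of the axiom \cite{MS}: a nonempty Polish space is not a union of $\kappa$ meager sets in the ordinary sense, and every subset of a set of $\kappa$ reals is relatively Borel. A sequence $(x_n)_{n<\omega}$ of integer-valued functions is \emph{summable} if at each point only finitely many of them are nonzero.

\begin{lemma}\label{specker}
Let $E:\Z^{\kappa}\to\Z^{\kappa}\tails$ be a homomorphism and let $(x_n)$ be summable. Then there is a summable sequence $(u_n)$ with $E(x_n)=[u_n]_{\sim}$ and $E(\sum_nx_n)=[\sum_nu_n]_{\sim}$.
\end{lemma}

\begin{proof}
Choose representatives $u_n$ of $E(x_n)$. Let $\ell$ be a prime and $t\in\prod_n\ell^n\Z$. For each $k$ the sum $\sum_{n\ge k}t_nx_n$ is divisible by $\ell^k$. Hence, for almost all $\alpha$, the $\ell$-adic sum $\sum_nt_nu_n(\alpha)$ is the integer found at $\alpha$ in a fixed representative of $E(\sum_nt_nx_n)$.

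Give $\prod_n\ell^n\Z$ the product of the discrete topologies. If $u_n(\alpha)\neq0$ for infinitely many $n$, then $t\mapsto\sum_nt_nu_n(\alpha)$ is continuous and is nonconstant on every nonempty open set. So its value is an integer only on a meager set. A single $t$ avoids these meager sets for all such $\alpha$, and therefore the set of such $\alpha$ is small. Redefine the $u_n$ to be zero there. We now have $E(\sum t_nx_n)=[\sum t_nu_n]_{\sim}$ for $t$ in $\prod_n2^n\Z$ or in $\prod_n3^n\Z$. The constant sequence $1$ is a sum of two such $t$.
\end{proof}

\begin{theorem}\label{MA}
Every endomorphism of the group $\Z^{\kappa}\tails$ has a lift in $\End(\Z^{\kappa})$.
\end{theorem}

\begin{proof}
Let $E$ be the composition of the endomorphism with $p_{\sim}$, and identify the index set of its domain with a set $X\subseteq2^{\omega}$. For each clopen $U\subseteq2^{\omega}$ choose a representative $\alpha\mapsto m_{\alpha}(U)$ of $E(1_{U\cap X})$. There are only countably many clopen sets, so we may assume that every $m_{\alpha}$ is finitely additive. Let $S_{\alpha}$ be the set of points each neighborhood of which includes a clopen set of nonzero $m_{\alpha}$-measure. By compactness, if $S_{\alpha}$ is finite then $m_{\alpha}$ is an integer combination of point masses.

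Suppose $J=\{\alpha:S_{\alpha}\text{ is infinite}\}$ is large, and for $\alpha\in J$ let $y_{\alpha}$ be an accumulation point of $S_{\alpha}$. Consider pairs $(u,K)$, where $u$ is a finite sequence of pairwise disjoint clopen sets and $K\subseteq2^{\omega}$ is a finite set disjoint from $\bigcup u$. Order them by end-extension of $u$ and enlargement of $K$. The finite support product of $\omega$ copies of this order is $\sigma$-centered.

For each $\alpha\in J$, it is dense to have $y_{\alpha}\in K$ in some copy. For each copy, each $\alpha\in J$ and each $n$, it is dense to have either $y_{\alpha}\in\bigcup u$ or at least $n$ terms of $u$ of nonzero $m_{\alpha}$-measure. Indeed, if $y_{\alpha}\notin\bigcup u$, add it to $K$; then $S_{\alpha}$ always has a point outside $K\cup\bigcup u$, near which we find a further term. Martin's axiom now gives countably many sequences of pairwise disjoint clopen sets such that, for each $\alpha\in J$, one of them has infinitely many terms of nonzero $m_{\alpha}$-measure. One sequence serves for $\kappa$ many $\alpha$, contradicting Lemma \ref{specker}.

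So we may assume that all $S_{\alpha}$ are finite. Let $X'=X\cup\bigcup_{\alpha}S_{\alpha}$, and for $x\in\Z^{X'}$ put $E'(x)=E(x\res X)$ and $(\Delta'x)(\alpha)=\int x\,dm_{\alpha}$. Both $E'$ and $p_{\sim}\circ\Delta'$ respect summable sequences as in Lemma \ref{specker}. The sets $A\subseteq X'$ with $E'(1_A)=[\Delta'1_A]_{\sim}$ include the relatively clopen sets, and they are closed under complements and countable disjoint unions. They therefore include all relatively Borel sets, that is, all subsets of $X'$. Writing $x=\sum_{n\in\Z}n1_{x^{-1}(n)}$ gives $E'=p_{\sim}\circ\Delta'$. The required lift extends an element of $\Z^X$ by zero and then applies $\Delta'$.
\end{proof}

\end{document}
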